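\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\rm{a}}}
\newcommand{\Gm}{{\mathbf{G}}_{\rm{m}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\kp}{k_{\rm perf}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\R}{R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
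\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{THE CLASSIFICATION OF WOUND PERMAWOUND GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $p$ with $1<q:=[k:k^p]<\infty$. We classify the wound permawound unipotent $k$-groups up to isomorphism: their category is anti-equivalent to that of finite $p$-primary Galois modules equipped with a lattice of Witt vectors. Earlier results described their composition factors and their relative perfections. We deduce that such a group of exponent $p^n>1$ and dimension $d$ exists exactly when $q-1$ divides $d$ and $d\geq q^n-1$. We also show that their subgroup schemes are precisely the commutative unipotent group schemes containing no copy of $\Ga$. These results strengthen Rosengarten's rigidity and ubiquity theorems.
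\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth connected unipotent group over a field $k$ is {\em split} if it is an iterated extension of copies of $\Ga$, and {\em wound} if it has no subgroup isomorphic to $\Ga$. Every smooth connected unipotent group is an extension of a wound group by a split one \cite[Th.\,B.3.4]{cgp}. Nontrivial wound groups occur only over imperfect fields, where they account for much of the difficulty of the theory of algebraic groups. A unipotent group scheme without a copy of $\Ga$, not necessarily smooth or connected, is called {\em semiwound}.

For the rest of the introduction, let $k$ have characteristic $p$, and assume that
\[
1<q:=[k:k^p]<\infty.
\]

\begin{example}
\label{basicgroups}
Let $t_1,\dots,t_q$ be a basis of $k$ over $k^p$, let $c_1,\dots,c_q\in k$, and consider the semiwound group
\[
\Big\{\sum_j t_jX_j^p=\sum_j c_jX_j\Big\}\subset\Ga^q.
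\]
If all $c_j$ vanish, it is the Weil restriction $\sN:=\R_{k^{1/p}/k}(\alpha_p)$ \cite[Prop.\,7.4]{ros1}. Otherwise it is wound, and when $k$ is separably closed its isomorphism class, denoted $\sV$, is independent of all choices \cite[Cor.\,7.2]{ros1}.
\end{example}

Rosengarten \cite{ros1} calls a smooth unipotent group $U$ {\em permawound} if $E$ contains a copy of $\Ga$ whenever $U\to E\to\Ga\to1$ is an exact sequence of $k$-group schemes of finite type. He proves two main theorems about such groups. The {\em rigidity} theorem \cite[Th.\,1.5]{ros1} says that, for $k$ separably closed, a wound permawound group has a filtration whose quotients are copies of $\sV$ and $\sN$. The {\em ubiquity} theorem \cite[Th.\,1.4]{ros1} says that a smooth commutative $p$-torsion semiwound group embeds in a wound permawound group, with a vector group as quotient. Our assumption on $q$ costs nothing, as there are no nontrivial wound permawound groups when $q=1$ or $q=\infty$ \cite[Prop.\,6.3]{ros1}.

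Rosengarten later showed that wound permawound groups are commutative and unirational \cite[Th.\,1.9]{ros2}. The strongest structural results that we know of are due to Overkamp and Suzuki for $q=p$ \cite[Th.\,1.3]{os}, and to Overkamp in general \cite[\S3]{overkamp}. Using Kato's duality \cite{kato}, they classify the {\em relative perfections} of these groups by finite $p$-primary Galois modules. Relative perfection kills $\sN$, however, and so it remembers neither the isomorphism class of a group nor its dimension.

We classify the groups themselves. The missing invariant turns out to be a lattice. Write $W(\cdot)$ for Witt vectors, with Frobenius $F$ and Verschiebung $V$, write $\ell$ for length over $W(k)$, and let $\Gamma:=\Gal(k_s/k)=\Aut(\kbar/k)$.

\begin{definition}
\label{latticedef}
A {\em Witt lattice} over $k$ is a pair $(\Lambda,L)$, where $\Lambda$ is a finite abelian $p$-group with a continuous action of $\Gamma$, and $L$ is a finitely generated $W(k)$-submodule of
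\[
E(\Lambda):=(W(\kbar)\otimes_{\Z}\Lambda)^{\Gamma}
\]
that is stable under $F$ and $V$ and spans $E(\Lambda)$ over $W(\kp)$. A morphism $(\Lambda,L)\to(\Lambda',L')$ is a $\Gamma$-homomorphism $\Lambda\to\Lambda'$ which carries $L$ into $L'$.
\end{definition}

\begin{theorem}[``Classification'']
\label{classification}
The category of wound permawound $k$-groups is anti-equivalent to the category of Witt lattices over $k$. If $U$ corresponds to $(\Lambda,L)$, then $U$ and $\Lambda$ have the same exponent, and
\[
\dim U=(q-1)\,\ell(L).
\]
\end{theorem}

The anti-equivalence depends on one auxiliary choice, made in \S\ref{dualitysection}. We also classify the non-smooth analogues of these groups (Theorem \ref{contravariant}).

Let $\sV_n$ be the group attached to $(\Z/p^n\Z,W_n(k))$. Since $\ell(W_n(k))=1+q+\dots+q^{n-1}$, it has exponent $p^n$ and dimension $q^n-1$. Over a separably closed field, $\sV_1\simeq\sV$, and the classification takes the following concrete form.

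\begin{theorem}[``Sharp rigidity'']
\label{rigidity}
Let $k$ be separably closed, and let $U$ be a wound permawound $k$-group.
\begin{itemize}
\item[(i)] There is a unique subgroup scheme $U'\subset U$ that is an iterated extension of copies of $\sN$ and satisfies $U/U'\simeq\sV_{n_1}\times\dots\times\sV_{n_s}$ for some $n_1\geq\dots\geq n_s\geq1$. The sequence $(n_i)$, which we call the type of $U$, is determined by the formula $\Hom(U,\sV_n)\simeq\bigoplus_i\Z/p^{n_i}\Z$ for large $n$.
\item[(ii)] The isomorphism classes of type $(n_i)$ correspond bijectively to the $\Aut(\bigoplus_i\Z/p^{n_i}\Z)$-orbits of finitely generated $W(k)$-submodules
\[
N\subset\bigoplus_iW_{n_i}(\kbar)/W_{n_i}(k)
\]
stable under $F$ and $V$. The group attached to $N$ has dimension $\sum_i(q^{n_i}-1)+(q-1)\ell(N)$.
\item[(iii)] In every filtration of $U$ by copies of $\sV$ and $\sN$, the group $\sV$ occurs $\sum_in_i$ times.
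\end{itemize}
\end{theorem}

\begin{example}
Let $k$ be separably closed. The isomorphism classes of type $(1)$ correspond bijectively to the finite-dimensional $k$-subspaces of $\kbar$ that contain $1$ and are closed under $p$th powers. Those of dimension $2(q-1)$, for instance, are parametrized by the lines in $k^{1/p}/k$. All groups of type $(1)$ have the same relative perfection as $\sV$ (Remark \ref{rpremark}).

By part (ii), $\sV_n$ is the only wound permawound group of exponent $p^n$ and dimension $q^n-1$. When $q=p$, it is therefore the wound group $\R_{k^{1/p^n}/k}(\Gm)/\Gm$, which is unirational and hence permawound \cite[Prop.\,2.2]{ros3}.
\end{example}

The next two results hold whether or not $k$ is separably closed.

\begin{corollary}
\label{dimensions}
Let $n,d\geq1$. There is a wound permawound $k$-group of exponent $p^n$ and dimension $d$ if and only if $q-1$ divides $d$ and $d\geq q^n-1$.
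\end{corollary}

The same methods remove both the smoothness and the $p$-torsion hypotheses from the ubiquity theorem, and so determine its exact scope.

\begin{theorem}[``Full ubiquity'']
\label{ubiquity}
A unipotent $k$-group scheme $U$ embeds in a wound permawound $k$-group $P$ if and only if it is commutative and semiwound. If $U$ is also smooth, then one may choose $P$ to have the same exponent as $U$, with $P/U$ split.
\end{theorem}

Our main tool is the functor $\Ext^1(\W,\cdot)$, where $\W$ is the group scheme of Witt vectors. It extends the functor $\Ext^1(\Ga,\cdot)$, whose finite-dimensionality detects permawoundness in \cite[\S4]{ros1} and \cite[proof of Lem.\,3.2]{overkamp}. The formalism is modeled on covariant Cartier--Dieudonn\'e theory; see \cite{km} for a recent version for connected group schemes in characteristic $p$. Schoeller \cite{schoeller} and Takeuchi \cite{takeuchi} have given a different, contravariant, module theory for commutative unipotent groups over imperfect fields, using a ring built from a $p$-basis. The advantage of $\Ext^1(\W,\cdot)$ for us is that it turns wound permawound groups, which have positive dimension, into modules of finite length. Such modules can be dualized, and their duals are the lattices above.

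In \S\ref{modulesection} we set up this functor, and in \S\ref{finitesection} we determine when its values have finite length. Duality is treated in \S\ref{dualitysection}. The classification and rigidity theorems are proved in \S\ref{rigiditysection}, and the ubiquity theorem in \S\ref{ubiquitysection}.

\subsection{Notation and Conventions}

The field $k$ always has characteristic $p$, and from \S\ref{finitesection} on it satisfies $1<q<\infty$. Its separable and perfect closures in $\kbar$ are $k_s$ and $\kp$. From now on the word {\em group}, when unqualified or qualified only by ``split'' or ``semiwound'', means a commutative unipotent $k$-group scheme of finite type. Exact sequences and $\Ext^1$ are taken in the abelian category of commutative affine $k$-group schemes, which contains $\W$ and its truncations $\W_n$.

Quotients and extensions of split groups are split. Hence a group $X$ has a largest split subgroup $X_s$, and $X/X_s$ is semiwound. Every group embeds in a split group \cite[Ch.\,V, \S1, 2.5]{dg}.

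\section{Dieudonn\'e modules of semiwound groups}
\label{modulesection}

In this section we describe semiwound groups in terms of modules (Proposition \ref{equivalence}), and we show how to read off smoothness from the module.

Write $\sigma$ and $v$ for the Frobenius and Verschiebung of the ring of scalars $W(k)$. Let $\sD$ be the ring generated by $W(k)$ and two symbols $F,V$, subject to Cartier's relations
\[
Fa=\sigma(a)F,\qquad aV=V\sigma(a),\qquad FV=p,\qquad VaF=v(a)\qquad(a\in W(k)).
\]
In particular $VF=p$, and $\sD F^n$ and $V^n\sD$ are two-sided ideals. The relations are preserved by the anti-involution $d\mapsto d^*$ that fixes $W(k)$ and exchanges $F$ and $V$. A {\em module} will mean a left $\sD$-module, but {\em length} always refers to $W(k)$. For any module $M$, both $\ker(F^n)$ and $V^nM$ are submodules. If $F^n$ or $V^n$ kills $M$, then $M$ is a $W_n(k)$-module, because $v^n(a)=V^naF^n$.

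The ring $\sD$ acts on $\W$. As $F\colon\W\to\W$ is faithfully flat, $\W/p^n\W=\W/V^n\W=\W_n$. So every homomorphism from $\W$ to a group killed by $p^n$ factors through $\W_n$.

\begin{lemma}
\label{wittlemma}
The map $\sD/V^n\sD\to\Hom(\W,\W_n)=\End(\W_n)$ is an isomorphism, and $\Ext^1(\W,S)=0$ for every split group $S$.
\end{lemma}

\begin{proof}
For $n=1$, both sides of the first map are the twisted polynomial ring $k[F]=\End(\Ga)$. The general case follows by induction, on applying the snake lemma to the natural map between the exact sequences
\begin{gather*}
\sD/V^{n-1}\sD\xrightarrow{\ V\ }\sD/V^n\sD\longrightarrow\sD/V\sD\longrightarrow0,\\
0\longrightarrow\Hom(\W,\W_{n-1})\xrightarrow{\ V\ }\Hom(\W,\W_n)\longrightarrow\Hom(\W,\Ga).
\end{gather*}

For the second assertion we may take $S=\Ga$. The sequence $0\to\W\xrightarrow{V}\W\to\Ga\to0$ gives an exact sequence
\[
\Hom(\W,\Ga)\longrightarrow\Ext^1(\Ga,\Ga)\longrightarrow\Ext^1(\W,\Ga)\longrightarrow\Ext^1(\W,\Ga),
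\]
whose last map is pullback along $V$. By Lazard's description of symmetric cocycles, every commutative extension of $\Ga$ by $\Ga$ is a pushout of $\W_2$ \cite[Ch.\,II, \S3, 4.6]{dg}. So the first map is surjective, and the last is injective. On the other hand, since $\W$ is affine, an extension of $\W$ by $\Ga$ is given by a polynomial cocycle. This involves finitely many coordinates, so it becomes trivial after pullback along a power of $V$. Hence $\Ext^1(\W,\Ga)=0$.
\end{proof}

For a group $X$, put
\[
H(X):=\Hom(\W,X),\qquad M(X):=\Ext^1(\W,X).
\]
These are modules, with $d\in\sD$ acting by pullback along $d^*$. Lemma \ref{wittlemma} identifies $H(\W_n)$ with $\sD_n:=\sD/\sD F^n$. Consequently
\begin{equation}
\label{yoneda}
\Hom(\W_n^a,X)=\Hom_{\sD}(\sD_n^a,H(X))\qquad\text{if }p^nX=0.
\end{equation}
The ring $\sD_1=H(\Ga)$ is a domain of infinite length, so it has no nonzero submodule of finite length. The image of a homomorphism $\W\to X$ is split. Thus $H(X)=H(X_s)$, and $X$ is semiwound if and only if $H(X)=0$.

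An exact sequence of groups $0\to X'\to X\to X''\to0$ yields an exact sequence
\begin{equation}
\label{sixterm}
0\to H(X')\to H(X)\to H(X'')\to M(X')\to M(X)\to M(X'')\to0.
\end{equation}
To see exactness on the right, embed $X$ in a split group $S$. Then $X''$ embeds in the split group $S/X'$ with quotient $S/X$, so the composite $H(S/X)\to M(X)\to M(X'')$ is onto by Lemma \ref{wittlemma}. It follows from (\ref{sixterm}) that $M(X)=M(X/X_s)$, and that $H(X)$ is an iterated extension of copies of $\sD_1$.

\begin{lemma}
\label{presentation}
Let $X$ be a group. For every sufficiently large $n$, there is a surjection $f\colon\W_n^a\to\W_n^b$ such that $X$ is the quotient of $\ker(f)$ by a split subgroup. For any such $f$, one has $M(X)=\coker H(f)$.
\end{lemma}

\begin{proof}
We first claim that a split group $S$ of dimension $d$ killed by $p^n$ admits a surjection $\W_n^d\to S$ with split kernel. If $d>0$, choose an exact sequence $0\to S'\to S\to\Ga\to0$ with $S'$ split. Since $M(S')=0$, the projection $\W\to\Ga$ lifts to $S$, and the lift factors through $\W_n$. Add to it the surjection $\W_n^{d-1}\to S'$ supplied by induction. The sum is surjective, and its kernel is an extension of $\ker(\W_n\to\Ga)$ by a split group. This proves the claim.

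Now embed $X$ in a split group $S_0$, and take $n$ with $p^nS_0=0$. Choose a surjection $\W_n^b\to S_0/X$ with split kernel. The group $S:=S_0\times_{S_0/X}\W_n^b$ is split, is killed by $p^n$, and is an extension of $\W_n^b$ by $X$. Choose a surjection $\W_n^a\to S$ with split kernel, and let $f$ be the composite $\W_n^a\to S\to\W_n^b$. The last assertion follows from (\ref{sixterm}).
\end{proof}

We adapt the following term from Cohn \cite[Ch.\,5]{cohn}.

\begin{definition}
A module $M$ is {\em bound} if it is finitely presented, is killed by a power of $F$, and satisfies $\Hom_{\sD}(M,\sD_1)=0$.
\end{definition}

Since $H(X)$ is an iterated extension of copies of $\sD_1$, we have
\begin{equation}
\label{nomaps}
\Hom_{\sD}(M,H(X))=0\qquad\text{for every bound module $M$ and every group $X$.}
\end{equation}

\begin{proposition}
\label{equivalence}
The functor $M$ is an equivalence from semiwound groups to bound modules.
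\end{proposition}

\begin{proof}
By (\ref{yoneda}), the finitely presented modules killed by $F^n$ are exactly the modules $\coker H(f)$ for homomorphisms $f\colon\W_n^a\to\W_n^b$, and
\[
\Hom_{\sD}(\coker H(f),\sD_1)=\Hom(\coker f,\Ga).
\]
As $\coker f$ is split, $\coker H(f)$ is bound if and only if $f$ is surjective. In that case it equals $M(K/K_s)$, where $K:=\ker f$. Together with Lemma \ref{presentation}, this shows that the essential image of $M$ consists of the bound modules.

We next show that a semiwound $U$ with $M(U)=0$ is zero. Present $U$ by $f$ as in Lemma \ref{presentation}. Then $H(f)$ is a surjection of free $\sD_n$-modules, so it has a section, and hence so does $f$. Thus $\ker f$ is a quotient of $\W_n^a$. So $U$ is split, and therefore zero.

For fullness, present semiwound groups $U,U'$ by maps $f,f'$ with the same $n$. A homomorphism $\phi\colon\coker H(f)\to\coker H(f')$ lifts to a map between these free presentations over $\sD_n$. By (\ref{yoneda}), the lift comes from a commutative square of groups with horizontal maps $f$ and $f'$. This square induces a map $\ker f\to\ker f'$, and hence, on dividing by the largest split subgroups, a map $g\colon U\to U'$. Naturality of (\ref{sixterm}) gives $M(g)=\phi$.

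For faithfulness, let $g\colon U\to U'$ satisfy $M(g)=0$, and let $Y$ be its image. As $M(U)\to M(Y)$ is onto, $M(Y)\to M(U')$ is zero. Since $H(U')=0$, (\ref{sixterm}) gives $M(Y)\simeq H(U'/Y)$. So $M(Y)=0$ by (\ref{nomaps}), and the semiwound group $Y$ vanishes.
\end{proof}

\begin{proposition}
\label{smoothness}
A group $U$ is smooth if and only if $V$ is surjective on $M:=M(U)$.
\end{proposition}

\begin{proof}
Present $U$ by $f$ as in Lemma \ref{presentation}. Then $U$ is smooth if and only if $\ker f$ is, that is, if and only if $\Lie(f)$ is surjective. Let $\mathfrak a:=V\sD+\sD F$, so that $\sD/\mathfrak a=k$. An element of $\sD$ with image $c\in k$ preserves the filtration of $\W_n$ by the $V^i\W_n$, and it acts by $c^{p^i}$ on the Lie algebra of the $i$th graded piece. (Check this on generators.) Let $C$ be the reduction modulo $\mathfrak a$ of the matrix of $f$. The graded pieces of $\Lie(f)$ are then $C$ and its Frobenius twists, with $C$ on the top quotient. So $\Lie(f)$ is surjective if and only if $\coker C=M/\mathfrak aM$ vanishes.

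This last condition says that $\overline M:=M/VM$ satisfies $\overline M=\sD F\overline M$. Iterating, and using $F^nM=0$, we see that it is equivalent to $\overline M=0$.
\end{proof}

\section{Modules of finite length}
\label{finitesection}

In this section we identify the groups whose modules have finite length, and we compute their dimensions. Recall that from now on $1<q<\infty$. The quotient $V^iW(k)/V^{i+1}W(k)$ is isomorphic to $k^{1/p^i}$ via $V^i[x]\mapsto x^{1/p^i}$, so it has length $q^i$. In the same way, $W_n(k')$ has finite length for every finite extension $k'/k$.

A group $U$ is {\em weakly permawound} if $E$ contains $\Ga$ for every exact sequence $U\to E\to\Ga\to0$ with $E$ commutative \cite[Def.\,5.1]{ros1}. Let $\sP$ denote the category of semiwound weakly permawound groups.

We also need some terminology for $p$-polynomials, that is, homomorphisms $f\colon\Ga^a\to\Ga$. The {\em principal part} of $f$ is the sum of its leading terms in the individual variables. One calls $f$ {\em reduced} if its principal part defines an injection $k^a\to k$, and one calls the principal part {\em universal} if it defines a surjection. We quote the following results.

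\begin{proposition}[Rosengarten]
\label{quoted}
\leavevmode
\begin{itemize}
\item[(i)] The wound permawound $k$-groups are exactly the smooth objects of $\sP$, and they remain wound and permawound over $k_s$.
\item[(ii)] If $f$ is a reduced $p$-polynomial, then $\{f=0\}$ is semiwound. Every semiwound group has a finite filtration with quotients of this form. Given such a filtration, the group is weakly permawound if and only if all of the polynomials $f$ have universal principal part.
\item[(iii)] For every reduced $p$-polynomial $f$, there is a $p$-polynomial $g$ in a (possibly empty) set of new variables such that $f+g$ is reduced with universal principal part.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), combine the commutativity theorem \cite[Th.\,1.9(ii)]{ros2} with \cite[Props.\,6.2, 6.7, 6.9, A.3]{ros1}. Part (ii) is \cite[Props.\,2.5, 2.7, 6.4]{ros1}, and (iii) is \cite[Lem.\,6.11]{ros1}.
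\end{proof}

\begin{proposition}
\label{finitelength}
A semiwound group $U$ lies in $\sP$ if and only if $M(U)$ has finite length.
\end{proposition}

\begin{proof}
Suppose that $M(U)$ has finite length, and let $U\to E\to\Ga\to0$ be exact with $E$ commutative. Let $\overline U$ be the image of $U$. If $E$ were semiwound, then (\ref{sixterm}) would embed $H(\Ga)=\sD_1$ in $M(\overline U)$, which is a quotient of $M(U)$. This is impossible, so $U\in\sP$.

For the converse we follow the proof of \cite[Prop.\,4.2]{ros1}. By Proposition \ref{quoted}(ii) and (\ref{sixterm}), we may assume that $U=\{f=0\}$, with $f$ reduced and with universal principal part $f_0=\sum_ia_iX_i^{p^{d_i}}$. Then $M(U)=\coker H(f)$ is a quotient of the space of $p$-polynomials in one variable $T$, on which $c\in k$ acts by $T\mapsto cT$. For $m\geq d:=\max_id_i$, substituting $X_i=c_iT^{p^{m-d_i}}$ into $f$ gives $f_0((c_i)_i)T^{p^m}$ plus terms of lower degree. By universality, every class in $M(U)$ therefore has a representative of degree less than $p^d$. These representatives form a space of dimension $\sum_{j<d}q^j<\infty$.
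\end{proof}

Modules with $F=0$ can be realized by explicit equations. Let $t_1,\dots,t_q$ be a $k^p$-basis of $k$.

\begin{lemma}
\label{equations}
Let $M$ be a module of finite length with $F=0$. Choose a $k$-basis $e_1,\dots,e_m$ of $M$, and write $V(t_je_i)=\sum_lc_{ijl}e_l$ with $c_{ijl}\in k$. Then the equations
\begin{equation}
\label{normalform}
\sum_jt_jX_{lj}^p=\sum_{i,j}c_{ijl}X_{ij}\qquad(1\leq l\leq m)
\end{equation}
define a semiwound group $U\subset\Ga^{qm}$ of dimension $(q-1)m$ with $M(U)\simeq M$.
\end{lemma}

\begin{proof}
Let $f\colon\Ga^{qm}\to\Ga^m$ be the difference of the two sides of (\ref{normalform}). Then $\coker H(f)$ is the $\sD_1$-module with generators $e_i$ and relations $Vt_je_i=\sum_lc_{ijl}e_l$, so it surjects onto $M$. In this module the $k$-span of the $e_i$ is stable under $V$, because $V(\sum_jb_j^pt_je_i)=\sum_jb_jV(t_je_i)$. It is therefore the whole module, and so $\coker H(f)\simeq M$.

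Having finite length, $M$ has no nonzero map to $\sD_1$. Hence $f$ is surjective, as in the proof of Proposition \ref{equivalence}. It follows that $U=\ker f$ has dimension $(q-1)m$ and that $M(U)\simeq M$.

Finally, suppose that $p$-polynomials $X_{ij}(T)$, not all zero, satisfy (\ref{normalform}). Choose $X_{lj}$ among them of the largest degree $\delta$. Since the $t_j$ are independent over $k^p$, the left side of the $l$th equation has degree $p\delta$, while the right side has degree at most $\delta$. This contradiction shows that $U$ is semiwound.
\end{proof}

For $m=1$ we recover the groups of Example \ref{basicgroups}. The case $V=0$ gives $\sN$, and the case $V\neq0$ gives $\sV$ when $k=k_s$.

\begin{theorem}
\label{covariant}
The category $\sP$ is closed under kernels, cokernels and extensions in the category of groups. The functor $M$ is an exact equivalence from $\sP$ to the category of modules of finite length on which $F$ is nilpotent. For $U\in\sP$, one has $\dim U=(q-1)\ell(M(U))$.
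\end{theorem}

\begin{proof}
We use Proposition \ref{finitelength} throughout. Closure under extensions follows from (\ref{sixterm}). Let $U\to U'$ be a morphism in $\sP$, with kernel $K$, image $Y$ and cokernel $Q$. The groups $K$ and $Y$ are semiwound, and (\ref{sixterm}) gives exact sequences
\begin{gather*}
0\to M(K)\to M(U)\to M(Y)\to0,\\
0\to H(Q)\to M(Y)\to M(U')\to M(Q)\to0.
\end{gather*}
So all of these modules have finite length. This forces $H(Q)=0$, and thus $K,Q\in\sP$.

A module of finite length with $F$ nilpotent is filtered by the submodules $\ker(F^i)$, and $F=0$ on the graded pieces. These pieces are bound by Lemma \ref{equations}, and an extension of bound modules is bound. Proposition \ref{equivalence} now gives the asserted equivalence, which is exact because both categories are abelian. Both sides of the dimension formula are additive in exact sequences, so the formula reduces to Lemma \ref{equations}.
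\end{proof}

\section{Duality}
\label{dualitysection}

In this section we dualize the modules of \S\ref{finitesection}, thereby exchanging the roles of $F$ and $V$. The construction is an elementary instance of the duality between Cartier modules and Frobenius modules; see \cite{bb}, and \cite{baudin} for Witt vector coefficients. We give the details because we need both operators at once.

Let $I$ be an injective hull of the residue field $k$ of the local ring $W(k)$. Every nonzero $W(k)$-submodule of $I$ contains $k$. For a $W(k)$-module $M$ of finite length, put $M^\vee:=\Hom_{W(k)}(M,I)$. This functor is exact and $k^\vee=k$, so $\ell(M^\vee)=\ell(M)$ and $M\simeq M^{\vee\vee}$. Write $\sigma_*M$ for $M$ with $W(k)$ acting through $\sigma$. It has length $q\ell(M)$.

Choose a nonzero $k$-linear map $\sigma_*k\to k$ and extend it, by injectivity, to a $W(k)$-linear map $\kappa\colon\sigma_*I\to I$. Thus $\kappa(\sigma(a)x)=a\kappa(x)$ and $\kappa(k)=k$. We fix $\kappa$ from now on. The $W(k)$-linear map
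\begin{equation}
\label{kappaiso}
\sigma_*(M^\vee)\longrightarrow(\sigma_*M)^\vee,\qquad\phi\mapsto\kappa\circ\phi,
\end{equation}
is injective, because the image of a nonzero $\phi$ contains $k$. It is then bijective, because both sides have the same length.

\begin{lemma}
\label{duality}
Let $M$ be a module of finite length. The formulas
\begin{equation}
\label{dualops}
\kappa\circ(F\phi)=\phi\circ V,\qquad V\phi=\kappa\circ\phi\circ F
\end{equation}
make $M^\vee$ into a module, and $M\to M^{\vee\vee}$ is an isomorphism of modules. Moreover, $F$ is nilpotent on $M$ if and only if $V$ is nilpotent on $M^\vee$, and $V$ is surjective on $M$ if and only if $F$ is injective on $M^\vee$.
\end{lemma}

\begin{proof}
The maps $V\colon\sigma_*M\to M$ and $F\colon M\to\sigma_*M$ are $W(k)$-linear. So $V\phi\in M^\vee$, and $F\phi$ is well defined by (\ref{kappaiso}). The relations $Fa=\sigma(a)F$ and $aV=V\sigma(a)$ follow from the semilinearity of $\kappa$. For the other two, we compute
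\begin{gather*}
\kappa\circ(FV\phi)=(V\phi)\circ V=\kappa\circ\phi\circ FV=\kappa\circ(p\phi),\\
(VaF\phi)(x)=\kappa\big((F\phi)(aFx)\big)=\phi(VaFx)=v(a)\phi(x).
\end{gather*}
In terms of the evaluation pairing, (\ref{dualops}) reads $\kappa\langle F\phi,x\rangle=\langle\phi,Vx\rangle$ and $\langle V\phi,x\rangle=\kappa\langle\phi,Fx\rangle$. This pair of formulas is symmetric in $\phi$ and $x$, so biduality respects $F$ and $V$.

Iterating (\ref{dualops}) gives $V^n\phi=\kappa^n\circ\phi\circ F^n$. If $F^nx\neq0$, then the values $\phi(F^nx)$, for $\phi\in M^\vee$, form a nonzero $W(k)$-submodule of $I$, on which $\kappa^n$ does not vanish. Hence $F^nM=0$ if and only if $V^nM^\vee=0$. Finally, $F\phi=0$ if and only if $\phi$ kills $VM$, which gives the last assertion.
\end{proof}

For $U\in\sP$, put $L(U):=M(U)^\vee$.

\begin{theorem}
\label{contravariant}
The functor $L$ is an exact anti-equivalence from $\sP$ to the category of modules of finite length on which $V$ is nilpotent, and $\dim U=(q-1)\ell(L(U))$. It restricts to an anti-equivalence from wound permawound $k$-groups to modules of finite length on which $F$ is injective.
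\end{theorem}

\begin{proof}
The first assertion combines Theorem \ref{covariant} and Lemma \ref{duality}. A module of finite length is killed by $p^n=F^nV^n$ for some $n$, so $V$ is nilpotent on it if $F$ is injective. The second assertion now follows from Propositions \ref{smoothness} and \ref{quoted}(i) and Lemma \ref{duality}.
\end{proof}

\begin{lemma}
\label{nil}
A group $U\in\sP$ is an iterated extension of copies of $\sN$ if and only if $F$ is nilpotent on $L(U)$. In that case all composition factors of $L(U)$ have length $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{equations}, $L(\sN)=k$ with $F=V=0$. It suffices to show that this is the only simple module $L$ on which $F$ and $V$ are nilpotent. In such a module, $\ker F$ is a nonzero submodule and $VL$ is a proper one, so $F=V=0$. Then $L$ is a $k$-vector space and every subspace is a submodule, so $L\simeq k$.
\end{proof}

\section{Classification and rigidity}
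\label{rigiditysection}

In this section we prove Theorems \ref{classification} and \ref{rigidity} and Corollary \ref{dimensions}. The idea is to invert $F$, which moves us to the perfect field $\kp$. There we use the classical fact that $\Lambda\mapsto E(\Lambda)$ is an equivalence from finite $p$-primary $\Gamma$-modules to finitely generated torsion $W(\kp)$-modules with a bijective $\sigma$-linear operator $F$ \cite[\S A.1.2]{fontaine}.

\begin{proof}[Proof of Theorem $\ref{classification}$]
If $(\Lambda,L)$ is a Witt lattice with $p^n\Lambda=0$, then $L$ is finitely generated over $W_n(k)$. It is thus a module of finite length, and $F$ is injective on it. By Theorem \ref{contravariant}, it suffices to show that $(\Lambda,L)\mapsto L$ is an equivalence onto the category of such modules. The assertion about exponents then holds because all of our functors are additive.

Let $L$ be any module of finite length with $F$ injective, and choose $n$ with $V^nL=0$. Put
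\[
L_\infty:=\varinjlim\big(L\xrightarrow{F}L\xrightarrow{F}\cdots\big).
\]
Then $L\subset L_\infty$, the operator $F$ extends to a bijection of $L_\infty$, and $L_\infty$ is the increasing union of the $F^{-j}L$. The ring $W_n(\kp)$ acts on $L_\infty$ by
\[
a\cdot y:=F^{-j}\big(\sigma^j(a)F^jy\big),
\]
where $j$ is so large that $\sigma^j(a)\in W_n(k)$ and $F^jy\in L$. This construction is functorial in $L$, and $V=pF^{-1}$ on $L$.

Every finite subset of $L_\infty$ lies in some $F^{-j}L$, and hence in a $W_n(\kp)$-submodule generated by $\ell(L)$ elements. So $L_\infty$ has length at most $n\ell(L)$ over $W_n(\kp)$, and therefore $L_\infty\simeq E(\Lambda)$ for some $\Lambda$. The $W_n(\kp)$-span of $L$ is stable under $F$. Since $F$ is injective and $\sigma$ is bijective on $W_n(\kp)$, a comparison of lengths over $W_n(\kp)$ shows that $F$ is bijective on this span. The span thus contains every $F^{-j}L$, and equals $L_\infty$. Hence $(\Lambda,L)$ is a Witt lattice, which proves essential surjectivity.

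Conversely, let $(\Lambda,L)$ be a Witt lattice with $p^n\Lambda=0$. Any $y\in E(\Lambda)$ is a finite sum $\sum a_ix_i$ with $a_i\in W_n(\kp)$ and $x_i\in L$. Then $F^jy=\sum\sigma^j(a_i)F^jx_i$ lies in $L$ for large $j$. Thus
\begin{equation}
\label{union}
E(\Lambda)=\bigcup_jF^{-j}L=L_\infty.
\end{equation}
So for Witt lattices $(\Lambda,L)$ and $(\Lambda',L')$, every module map $L\to L'$ extends uniquely to a $W(\kp)$-linear map $E(\Lambda)\to E(\Lambda')$ commuting with $F$. This comes from a unique $\Gamma$-homomorphism $\Lambda\to\Lambda'$, which proves full faithfulness.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{rigidity}$]
Let $U$ correspond to $(\Lambda,L)$, and write $\Lambda=\bigoplus_i\Z/p^{n_i}\Z$. As $\Gamma$ is trivial, $E(\Lambda)=\bigoplus_iW_{n_i}(\kbar)$, and the $W(k)$-span of $\Lambda\subset E(\Lambda)$ is the lattice $L_0:=\bigoplus_iW_{n_i}(k)$. The elements of $\Lambda$ are fixed by $F$, so they lie in $L$ by (\ref{union}). Hence {\em every lattice in $E(\Lambda)$ contains $L_0$}.

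(i) The operator $F$ is nilpotent on $L/L_0$, by (\ref{union}) for $L_0$ and the finite generation of $L$. By Theorem \ref{contravariant} and Lemma \ref{nil}, the inclusion $L_0\subset L$ corresponds to a surjection $U\to\prod_i\sV_{n_i}$ whose kernel is an iterated extension of copies of $\sN$.

Any other subgroup as in (i) corresponds to a submodule $L_1\simeq\bigoplus_jW_{m_j}(k)$ of $L$ with $F$ nilpotent on $L/L_1$. Then $L_1$ contains the set of $F$-fixed elements of $L$, which is $\Lambda$. Since $L_1$ is spanned by $F$-fixed elements, $L_1=L_0$. This proves uniqueness. Finally, every homomorphism $\Z/p^n\Z\to\Lambda$ carries $W_n(k)$ into $L_0\subset L$, so
\begin{equation}
\label{homtoVn}
\Hom(U,\sV_n)=\Hom(\Z/p^n\Z,\Lambda).
\end{equation}

(ii) The lattices in $E(\Lambda)$ are exactly the preimages of the finitely generated $W(k)$-submodules $N\subset E(\Lambda)/L_0$ stable under $F$ and $V$. Two of them give isomorphic Witt lattices if and only if they are conjugate under $\Aut(\Lambda)$. The dimension is $(q-1)(\ell(L_0)+\ell(N))$, and $(q-1)\ell(L_0)=\sum_i(q^{n_i}-1)$.

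(iii) Both $L(\sV)$ and $L(\sN)$ have length $1$, with $F\neq0$ on the first and $F=0$ on the second. A filtration as in (iii) therefore corresponds to a composition series of $L$, and by the Jordan--H\"older theorem we need only count the composition factors on which $F\neq0$. There are none in $L/L_0$. The module $W_n(k)$ has a filtration with quotients $k^{1/p^i}$ for $0\leq i<n$, on which $F$ is the $p$th power map. Each of these contributes exactly one such factor, because $F$ is nilpotent on $k^{1/p^i}/k$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{dimensions}$]
For necessity we may pass to $k_s$ by Proposition \ref{quoted}(i), and this does not change $q$. A group of exponent $p^n$ has $n_1=n$, so Theorem \ref{rigidity}(ii) applies.

For sufficiency, take $\Lambda=\Z/p^n\Z$ with trivial action, so that $E(\Lambda)=W_n(\kp)$. The length of $W_n(k^{1/p^m})/W_n(k)$ tends to infinity with $m$. Both $F$ and $V$ are nilpotent on this module, so its composition factors have length $1$ by Lemma \ref{nil}. Hence $E(\Lambda)$ contains lattices of every length $\geq\ell(W_n(k))=(q^n-1)/(q-1)$.
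\end{proof}

\begin{remark}
\label{rpremark}
A $k$-algebra $A$ is relatively perfect when the map $A^q\to A$, $(x_j)\mapsto\sum_jt_jx_j^p$, is bijective. For such $A$, the equation for $\sN$ gives $\sN(A)={\rm H}^1(A,\sN)=0$. So in Theorem \ref{rigidity}, the map $U\to\prod_i\sV_{n_i}$ is bijective on $A$-points. The relative perfection of $U$ therefore depends only on the type, and not on the module $N$.
\end{remark}

\section{Ubiquity}
\label{ubiquitysection}

In this section we prove Theorem \ref{ubiquity}. The main point is that there are enough lattices: every module of finite length with $V$ nilpotent is a quotient of one. We deduce this from the following lemma, in which inseparable points are used to detect infinitesimal subgroups.

\begin{lemma}
\label{points}
Let $J\subset\sD$ be a left ideal containing $V^n\sD$ such that $\sD/J$ has finite length. Then there are finitely many points of $W_n(\kbar)$ whose common annihilator in $\sD$ is contained in $J$.
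\end{lemma}

\begin{proof}
Regard $J$ as a left ideal of $\sD/V^n\sD=\End(\W_n)$. By finiteness of length, $J$ contains an element $g=F^m-\sum_{i<m}a_iF^i$ with $a_i\in W(k)$. On each $V^i\W_n/V^{i+1}\W_n$, the map $g$ is a monic $p$-polynomial, so $g$ is an isogeny. An endomorphism that vanishes on $\ker g$ factors through $g$, and so lies in $J$. Over $\kbar$, the group $\ker g$ is generated by its finitely many $\kbar$-points and its identity component, and the latter lies in $G:=\ker(F^e\colon\W_n\to\W_n)$ for some $e\geq1$. It is therefore enough to find finitely many points such that every $k$-endomorphism of $\W_n$ that kills them vanishes on $G$.

For $0\leq i<n$, let $\phi_i\colon\A^1\to\W_n$ be the morphism $y\mapsto V^i[y]$. The set
\[
Y:=\{y\in\kbar\mid y^{p^e}\in k-k^p\}
\]
is infinite, because $k$ is imperfect. For a finite subset $T\subset Y$, let $B_T$ be the intersection of the kernels of all $k$-endomorphisms of $\W_n$ that kill the points $\phi_i(y)$ with $y\in T$ and $0\leq i<n$. The subgroups $B_T\cap G$ of the finite group scheme $G$ increase with $T$, so they attain a largest value $B$. We must show that $B=G$.

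Let $y\in Y$. Its minimal polynomial over $k$ is $X^{p^e}-y^{p^e}$, so $\phi_i$ maps the subscheme of $\A^1_k$ defined by this polynomial into $B_{\{y\}}$. Over $\kbar$, that subscheme is $y+\alpha_{p^e}$. Now consider the $\kbar$-morphism
\[
\psi_i\colon\A^1\times\alpha_{p^e}\longrightarrow G,\qquad(y,\epsilon)\mapsto\phi_i(y+\epsilon)-\phi_i(y).
\]
We have just seen that it maps $\{y\}\times\alpha_{p^e}$ into $B$ for each of the infinitely many $y\in Y$. A function on $\A^1\times\alpha_{p^e}$ that vanishes on infinitely many such fibers is zero, so $\psi_i$ factors through $B$. Setting $y=0$ shows that $\phi_i(\alpha_{p^e})\subset B$. Every point of $G$, with values in any $k$-algebra, has the form $\sum_iV^i[\epsilon_i]$ with $\epsilon_i^{p^e}=0$. Hence $B=G$.
\end{proof}

\begin{lemma}
\label{enlarge}
Let $A$ be a module of finite length with $F$ nilpotent. Then $A$ is a submodule of a module $A'$ of finite length with $F$ nilpotent, such that $VA'=A'$ and $A\subset FA'$.
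\end{lemma}

\begin{proof}
Put $L:=A^\vee$, and choose $n$ with $V^nL=0$. We claim that there is a surjection $\pi\colon L'\to L$, with $L'$ of finite length and $F$ injective on $L'$, such that $\pi$ kills $\ker(V|L')$.

By taking direct sums, we reduce the claim to the case of a cyclic module $L=\sD/J$. By Lemma \ref{points}, there is an element $x\in W_n(\kbar)^s$ whose annihilator lies in $J$, so $\sD x$ surjects onto $L$. Lift $x$ to $x'\in W_{n+1}(k')^s$, where $k'/k$ is finite, and put $L':=\sD x'$. This module has finite length, and $F$ is injective on it. Let $\pi$ be the composite $L'\to\sD x\to L$. On $W_{n+1}(k')$, the kernel of $V$ equals the kernel of truncation to $W_n(k')$. This proves the claim.

Now let $A':=(L')^\vee\supset A$. By Lemma \ref{duality}, $F$ is nilpotent and $V$ is surjective on $A'$. An element $\phi\in A$ is a map $L'\to I$ that kills $\ker(V|L')$. So $\kappa\circ\phi\colon\sigma_*L'\to I$ kills the kernel of the linear map $V\colon\sigma_*L'\to L'$. As $I$ is injective, $\kappa\circ\phi=\phi'\circ V$ for some $\phi'\in A'$. By (\ref{dualops}), this says that $\phi=F\phi'$.
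\end{proof}

\begin{lemma}
\label{complement}
Let $0\to A\to B\to H(S)\to0$ be an exact sequence of modules, where $S$ is a split group and $A$ has finite length with $F$ nilpotent. Then $B$ has a submodule $B_0$ such that $B/B_0$ has finite length and $B_0\cap A=0$.
\end{lemma}

\begin{proof}
We use induction on $\dim S$, taking $B_0=0$ if $S=0$. Otherwise, choose a subgroup $\Ga\subset S$, and let $x\in B$ lift the generator $1$ of $\sD/\sD F=H(\Ga)\subset H(S)$. Then $Fx\in A$. Take $A\subset A'$ as in Lemma \ref{enlarge}, and let $0\to A'\to B'\to H(S)\to0$ be the pushout. Write $Fx=Fy$ with $y\in A'$. The element $x':=x-y\in B'$ is killed by $F$, so $\sD x'$ maps isomorphically onto $H(\Ga)$. We obtain an exact sequence
\[
0\longrightarrow A'\longrightarrow B'/\sD x'\longrightarrow H(S/\Ga)\longrightarrow0.
\]
Apply the inductive hypothesis to this sequence, and take the preimage in $B$ of the resulting submodule.
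\end{proof}

\begin{proposition}
\label{hull}
For every semiwound group $U$, there is an exact sequence
\[
0\longrightarrow U\longrightarrow P\longrightarrow S\longrightarrow0
\]
with $P\in\sP$ and $S$ split. In any such sequence, $P$ and $U$ have the same exponent.
\end{proposition}

\begin{proof}
Such a sequence gives, by (\ref{sixterm}), an exact sequence
\begin{equation}
\label{hullseq}
0\longrightarrow H(S)\longrightarrow M(U)\longrightarrow M(P)\longrightarrow0.
\end{equation}
So any integer that kills $U$ kills $M(P)$, and hence $P$. This proves the last assertion.

If $U=\{f=0\}$ with $f$ reduced, we argue as in \cite[Th.\,6.12]{ros1}. Take $g$ as in Proposition \ref{quoted}(iii), let $P:=\{f+g=0\}$, and project onto the new variables. By Proposition \ref{quoted}(ii), it remains to treat an extension $0\to U'\to U\to U''\to0$ of semiwound groups for which we already have sequences $0\to U'\to P'\to S'\to0$ and $0\to U''\to P''\to S''\to0$ of the required kind.

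The sequence $0\to M(U')\to M(U)\to M(U'')\to0$ is exact, and (\ref{hullseq}) gives submodules $H(S')\subset M(U')$ and $H(S'')\subset M(U'')$ with quotients of finite length. Let $B$ be the preimage of $H(S'')$ in $M(U)/H(S')$. It is an extension of $H(S'')$ by $M(P')$. Take $B_0\subset B$ as in Lemma \ref{complement}, and let $C$ be its preimage in $M(U)$. Then $M(U)/C$ has finite length, and there is an exact sequence
\[
0\longrightarrow H(S')\longrightarrow C\longrightarrow H(S'').
\]
By (\ref{nomaps}), no bound module has a nonzero map to $C$.

By Theorem \ref{covariant} and Proposition \ref{equivalence}, the quotient map $M(U)\to M(U)/C$ is induced by a homomorphism $U\to P$ with $P\in\sP$. Let $K$ be its kernel. Since $U/K\subset P$ is semiwound, $M(K)\to M(U)$ is injective, and its image lies in $C$. Hence $M(K)=0$, and so $K=0$. Finally, $M(U)\to M(P)$ is onto, so $S:=P/U$ satisfies $M(S/S_s)=M(S)=0$. Thus $S$ is split.
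\end{proof}

\begin{proof}[Proof of Theorem $\ref{ubiquity}$]
Subgroup schemes of wound permawound groups are commutative and semiwound by Proposition \ref{quoted}(i). Conversely, let $U$ be commutative and semiwound, and take $U\subset P$ as in Proposition \ref{hull}. If $U$ is smooth, then so is $P$, which is therefore wound and permawound. In general, Lemma \ref{enlarge} and Theorem \ref{covariant} embed $P$ in a group $P_1\in\sP$ such that $V$ is surjective on $M(P_1)$. This group is smooth by Proposition \ref{smoothness}, so it is wound and permawound.
\end{proof}

\begin{remark}
If $U$ is smooth and $p$-torsion, then $P/U$ is split and $p$-torsion, hence a vector group \cite[Th.\,B.2.5]{cgp}. This recovers \cite[Th.\,1.4]{ros1}. For larger exponents one cannot ask for a vector group. Indeed, suppose that $\Z/p^2\Z\subset P$, with $P$ smooth, connected and commutative, and that the quotient is killed by $p$. Then $pP$ is smooth, connected and finite, hence zero, which is absurd.
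\end{remark}

We end by combining rigidity and ubiquity. The case $n=1$ of the following result is \cite[Cor.\,8.3]{ros1}.

\begin{corollary}
Let $k$ be separably closed, and let $U$ be a smooth semiwound group killed by $p^n$. Then every subgroup of $U$ isomorphic to $\sV_n$ is a direct factor.
\end{corollary}

\begin{proof}
We need a retraction $U\to\sV_n$, so by Theorem \ref{ubiquity} we may assume that $U$ is wound and permawound. Let $(\Lambda,L)$ be its Witt lattice. The inclusion of $\sV_n$ gives a surjection $L\to W_n(k)$. Then $E(\Lambda)\to W_n(\kbar)$ is onto, and hence so is $\Lambda\to\Z/p^n\Z$. This map has a section because $p^n\Lambda=0$, and by (\ref{homtoVn}) the section defines a retraction.
\end{proof}

\end{document}
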